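\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=480pt,textheight=670pt]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Win}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\St}{\mathsf{S}}
\newcommand{\ddr}{\,\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{crl}[theo]{Corollary}
\newtheorem{lm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{asmp}{Assumption}

\begin{document}

\title{Congested evolution of densities:\\ a sharp criterion for $L^\infty$ bounds\\ via finite-time flow interchange}
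\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study curves of probability measures on a convex domain of $\R^d$ which minimize the sum of a kinetic energy, a potential energy and a convex congestion cost $\int f(\rho)$, as in first-order variational Mean Field Games. In the class of potentials whose Laplacian is bounded from above, we prove that all minimizers are bounded locally in time if and only if $\int^{\infty}(f'(\infty)-f'(s))^{d/2}\ddr s=\infty$. In particular, superlinearity of $f$ is enough. The condition $f''(s)\ge cs^\alpha$ with $\alpha\ge-1$, used by Lavenant--Santambrogio and by Porretta, is thus replaced by the optimal range $\alpha\ge-1-2/d$. Below this range, we obtain boundedness for initial data in the critical Lebesgue space and for every time horizon. We also treat Dini potentials when $\alpha\ge-1$, and $\gamma$-H\"older potentials when $\alpha>-1-\gamma/d$, a threshold which cannot be lowered. The proofs combine a Stefan flow, run for a finite time, with an isoperimetric estimate on level sets.
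\end{abstract}

\tableofcontents

\section{Introduction}

Let a unit mass move in a bounded convex domain $\Omega\subset\R^d$ during the time interval $[0,T]$, and let it pay for its speed, for its position and for being concentrated. If $\rho_t$ is its distribution at time $t$, the cost is
\begin{equation}\label{action}
\A(\rho):=\int_0^T\left(\frac12|\dot\rho_t|^2+\int_\Omega f(\rho_t)+\int_\Omega V_t\ddr\rho_t\right)\ddr t .
\end{equation}
Here $|\dot\rho_t|$ is the speed for the Wasserstein distance $W_2$, the function $f$ is convex and $V$ is a potential. The initial measure is given, and the final one is either given or penalized. The case $f=V=0$ is the dynamical transport problem of Benamou and Brenier \cite{BB}; for the congested version see \cite{BJO}. With $g=f'$, the formal optimality conditions are
\[
-\partial_t\varphi+\tfrac12|\nabla\varphi|^2=V+g(\rho),\qquad \partial_t\rho-\nabla\cdot(\rho\nabla\varphi)=0,
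\]
which is a first-order Mean Field Game \cite{LL,HMC}. An upper bound on $\rho$ bounds the running cost $V+g(\rho)$ from above. This is the property used to show that almost every agent follows an optimal trajectory, see \cite{LS,Notes}. We ask how much congestion is needed for such a bound to hold inside $(0,T)$, whatever the initial and final measures are.

The first answer was given by Lavenant and Santambrogio \cite{LS}, in terms of the condition
\begin{equation}\label{power}
f''(s)\ge c\,s^\alpha\quad\text{for all large }s,\qquad c>0 .
\end{equation}
They proved local boundedness when $\alpha\ge-1$ and $V\in C^{1,1}$ satisfies $\nabla V\cdot\mathbf n\ge0$ on $\partial\Omega$. They also allowed Lipschitz potentials if \eqref{power} holds for all $s$. For $\alpha<-1$ they needed three more hypotheses: $\rho_0\in L^{m}$ for some $m>d|\alpha+1|/2$, a particular final cost, and a small horizon $T$. Porretta \cite{Po} extended the case $\alpha\ge-1$ to more general Hamiltonians, with a bound $t^{-q}+(T-t)^{-q}$ for some $q>0$. His proof builds on the Eulerian displacement convexity estimates of \cite{GS,BFG}, which give global bounds for bounded data. The entropy on manifolds is treated in \cite{BP}. In dimension one, for $V=0$ and $g(s)=s^\theta$ with $\theta>0$, sharp rates are known \cite{CMP,Mu}. As far as we know, all bounds that are independent of the data require $\alpha\ge-1$ and a potential which is at least Lipschitz.

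Our main result, Theorem \ref{thmA}, is a characterization. In the class of potentials with $\Delta V$ bounded from above and $\nabla V\cdot\mathbf n\ge0$, all minimizers are locally bounded \emph{if and only if}
\begin{equation}\label{crit}
\int_2^{\infty}\big(g(\infty)-g(s)\big)^{d/2}\ddr s=+\infty .
\end{equation}
No smoothness or strict convexity of $f$ is assumed. Condition \eqref{crit} holds for every superlinear $f$. It also holds for some costs of linear growth, for which singular measures have finite energy. On the scale \eqref{power} it gives the range $\alpha\ge-1-2/d$. The threshold corresponds to the exponent $1-2/d$ of the fast diffusion equation. In contrast with that equation \cite{BF}, the threshold itself is on the regularizing side.

Three further results complete the picture. Theorem \ref{thmB} deals with rough potentials: Dini continuity suffices if $\alpha\ge-1$, and $\gamma$-H\"older continuity suffices if $\alpha>-1-\gamma/d$. Theorem \ref{thmC} deals with $\alpha<-1-2/d$. It reaches the endpoint $m=d|\alpha+1|/2$, for every $T$ and every final condition. Theorem \ref{thmD} extends all the bounds to $t=T$ for final costs of the type used in \cite{LS}. Examples show that none of these exponents can be improved. Another example shows that, for time-dependent H\"older potentials, superlinearity of $f$ is no longer enough.

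Two borderline questions on rough potentials are not settled here. We do not know if superlinearity alone suffices when $V$ is Lipschitz. At $\alpha=-1-\gamma/d$, we obtain boundedness only when the H\"older seminorm of $V$ is small. We also point out that, unlike \cite{Po}, we only consider the quadratic kinetic energy.

Section \ref{sec2} contains the notation, the statements and a time discretization adapted from \cite{LS}. Section \ref{sec3} proves two flow interchange estimates, and Section \ref{sec4} turns them into bounds on the discrete solutions. We pass to the limit in Section \ref{sec5}. The examples are in the Appendix.

\subsection{Structure of the proof}

This subsection is informal and is not used later. Theorem \ref{thmA} follows from one estimate on each dyadic range of densities. If $\|\rho_t\|_\infty$ is much larger than $k$, then
\begin{equation}\label{dyadic-formal}
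g(2k)-g(k)\le C\delta^{-2}\,|\{\rho>k\}|^{2/d},
\end{equation}
where the volume is averaged over a time window of length $\delta$ around $t$. Raise this to the power $d/2$, multiply by $k$ and sum over dyadic $k$. The right-hand side is controlled by the total mass, and the left-hand side produces the integral in \eqref{crit}. To prove \eqref{dyadic-formal}, we split the levels $\kappa\in[k,2k]$ into two classes at each time.
\begin{itemize}
\item A level is \emph{light} if the mean density on $\{\rho>\kappa\}$ is of order $k$. Along trajectories, $J=\rho^{-1/d}$ satisfies $\ddot J\le \frac Jd\Delta(g(\rho)+V)$, a form of McCann's concavity principle \cite{Mc}. We integrate this over the densest part of the population of a given mass, and use the isoperimetric inequality as Talenti did for elliptic equations \cite{Ta}. This controls the increase of $g$ across light levels. It also gives a Harnack inequality in time.
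\item A level is \emph{heavy} if $\{\rho>\kappa\}$ contains a much denser core. An infinitesimal variation gains too little on such a core, which may have a tiny capacity. We spread the core over a finite distance, by running the Stefan equation $\partial_su=\Delta(u-k')_+$ for a time $s(t)$.
\end{itemize}
The second argument is a finite-time version of the flow interchange of Matthes, McCann and Savar\'e \cite{MMS}. The idea of running a gradient flow for a variable time along a curve is due to Daneri and Savar\'e \cite{DS}; see also \cite{BM}. It has a further advantage here. Moving mass by a distance $r$ only involves the oscillation of $V$ at scale $r$, so no derivative of $V$ is needed. Theorem \ref{thmB} then follows from a De Giorgi iteration whose increments are adapted to this oscillation, in the spirit of \cite{KM}.

\section{Notation and presentation of the problem}\label{sec2}

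Throughout, $\Omega$ is the closure of a smooth bounded convex open set, normalized by $|\Omega|=1$, with outer normal $\mathbf n$. Unless otherwise stated, $c,C,C_1$ denote positive constants which depend only on $\Omega$. We identify absolutely continuous measures with their densities, and set $\|\mu\|_\infty=+\infty$ if $\mu$ has no bounded density.

The function $f:[0,\infty)\to\R$ is convex and continuous. Its right derivative is $g$, and $g(\infty):=\lim_{s\to\infty}g(s)$ may be infinite. For $\mu\in\Prob(\Omega)$ the congestion cost is
\[
F(\mu):=\int_\Omega f(\mu^{ac})+g(\infty)\,\mu^{sing}(\Omega).
\]
It is convex, weakly l.s.c.\ and bounded from below. The same formula with $f(s)=(s-\kappa)_+$ defines the \emph{excess mass} $M(\mu,\kappa)$.

\subsection{The Wasserstein space}

We refer to \cite{AGS,OTAM,Vi} for the standard facts used below. The function $W_2^2$ is jointly convex. The kinetic energy $\int|\dot\rho_t|^2\ddr t$ is l.s.c.\ and has compact sublevel sets in $C([0,T];\Prob(\Omega))$. The Neumann heat semigroup $e^{s\Delta}$ produces smooth positive densities, contracts $W_2$, decreases all functionals of the form $F$, and satisfies
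\begin{equation}\label{heat}
\|e^{s\Delta}\mu\|_\infty\le C(1+s^{-d/2})\,\mu(\Omega)\qquad(\mu\ge0);
\end{equation}
see for instance \cite[Proposition 5.1]{LS}.

\begin{defi}
Let $V$ be Lipschitz on $\Omega$ and $A\ge0$. We write $\Delta V\le A$ if $-\int\nabla V\cdot\nabla w\le A\int w$ for all nonnegative $w\in H^1(\Omega)$. A function is \emph{$(r,\eta)$-regular} if it can be written as $V'+V''$ with $|V'|\le\eta$ and $\Delta V''\le\eta/r^2$.
\end{defi}

\noindent For smooth $V$, the notation $\Delta V\le A$ thus includes the condition $\nabla V\cdot\mathbf n\ge0$.

Let $\mu,\nu\in\Prob(\Omega)$, where $\mu$ has an a.e.\ positive density. The Kantorovich potential $\varphi$ from $\mu$ to $\nu$, for the cost $\frac12|x-y|^2$, is Lipschitz and unique up to a constant. The map $X=\mathrm{Id}-\nabla\varphi$ sends $\mu$ to $\nu$. The function $\frac12|x|^2-\varphi$ extends to a convex function on $\R^d$ whose gradient takes values in $\Omega$. We write $\Delta_{ac}\varphi$ for the absolutely continuous part of $\Delta\varphi$. If $\nu$ has a density, then $\mu=\nu(X)\det DX$ a.e.\ \cite{Mc}, and the arithmetic-geometric inequality gives
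\begin{equation}\label{jac}
\nu(X)^{-1/d}\le\mu^{-1/d}\Big(1-\frac1d\Delta_{ac}\varphi\Big)\quad\text{a.e.}
\end{equation}

\begin{lm}\label{ibp}
For every nonnegative $w\in H^1(\Omega)$ one has $-\int\nabla w\cdot\nabla\varphi\le\int w\,\Delta_{ac}\varphi$. In particular $\Delta\varphi\le d$.
\end{lm}

\begin{proof}
Mollify the convex extension. This gives smooth functions $\varphi_\epsilon$ with $\Delta\varphi_\epsilon\le d$ pointwise and $x-\nabla\varphi_\epsilon(x)\in\Omega$. By convexity of $\Omega$ we have $\nabla\varphi_\epsilon\cdot\mathbf n\ge0$, so $-\int\nabla w\cdot\nabla\varphi_\epsilon\le\int w\Delta\varphi_\epsilon$. Since $\Delta\varphi_\epsilon\to\Delta_{ac}\varphi$ a.e., Fatou's lemma applied to $w(d-\Delta\varphi_\epsilon)$ concludes the proof.
\end{proof}

\subsection{The Stefan flow}

Fix $k>0$. For bounded $\mu\ge0$, let $\St_s\mu=\St^k_s\mu=u_s$ be the bounded weak solution of
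\[
\partial_su=\Delta(u-k)_+,\qquad \nabla(u-k)_+\cdot\mathbf n=0,\qquad u_0=\mu .
\]
This is the one-phase Stefan problem. We use its classical theory \cite{Vis}: the solution exists and is unique, $(u-k)_+\in L^2_{loc}([0,\infty);H^1)$, mass is conserved, and $\int(\St_s\mu-\St_s\nu)_+\le\int(\mu-\nu)_+$. The associated energy is
\[
\U_k(\mu):=\int_\Omega U_k(\mu),\qquad U_k(u):=\int_k^{\max(u,k)}\log\frac yk\ddr y .
\]
Since $uU_k'(u)-U_k(u)=(u-k)_+$, the function $U_k$ satisfies McCann's condition, so $\U_k$ is geodesically convex.

\begin{prop}\label{stefan}
Let $\mu,\nu$ be probability densities, bounded and bounded away from $0$, and let $s,s'\ge0$.
\begin{enumerate}
\item One has $\min(\mu,k)\le\St_s\mu\le k+e^{s\Delta}(\mu-k)_+$, and $M(\St_s\mu,\kappa)\le M(\mu,\kappa)$ for all $\kappa$.
\item If $\Delta V\le A$, then $\int V(\St_s\mu-\mu)\le A\int_0^sM(\St_\sigma\mu,k)\ddr\sigma\le As\,M(\mu,k)$. If $V$ is $(r,\eta)$-regular and $s\le r^2$, then $\int V(\St_s\mu-\mu)\le3\eta\,M(\mu,k)$.
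\item One has $\frac12W_2^2(\St_s\mu,\nu)\le\frac12W_2^2(\mu,\nu)+d\,s\,M(\mu,k)$.
\item One has $\frac12W_2^2(\St_s\mu,\St_{s'}\nu)\le\frac12W_2^2(\mu,\nu)-(s-s')\big(\U_k(\St_s\mu)-\U_k(\St_{s'}\nu)\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
The first point follows by comparison with the solutions $\min(\mu,k)$, $k+e^{s\Delta}(\mu-k)_+$ and $\kappa$. For the second, test the equation with $V$. For its last claim, note also that $\|\St_s\mu-\mu\|_1=2\int(\mu-\St_s\mu)_+\le2M(\mu,k)$.

For the third point, let $\varphi$ be the potential from $\St_s\mu$ to $\nu$. By duality, $\frac12W_2^2(\St_s\mu,\nu)-\frac12W_2^2(\mu,\nu)\le\int\varphi(\St_s\mu-\mu)$. We conclude with Lemma \ref{ibp} and the second point.

Finally, $u_s$ solves the continuity equation with velocity $-\nabla(u_s-k)_+/u_s$. Let $\varphi_s$ be the potential from $u_s$ to $\nu$. For a.e.\ $s$,
\[
\frac{\mathrm d}{\mathrm ds}\frac12W_2^2(u_s,\nu)=-\int\nabla(u_s-k)_+\cdot\nabla\varphi_s\le\int(u_s-k)_+\Delta_{ac}\varphi_s\le\U_k(\nu)-\U_k(u_s).
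\]
We have used \cite[Theorem 8.4.7]{AGS}, Lemma \ref{ibp}, and the above-tangent form of geodesic convexity \cite[Theorem 5.30]{Vi}. This evolution variational inequality implies that $\St_s$ contracts $W_2$ and decreases $\U_k$ \cite[Section 11.1]{AGS}. Assume $s\ge s'$. Integrate the inequality over $[s',s]$ with $\St_{s'}\nu$ in place of $\nu$, and use $W_2(\St_{s'}\mu,\St_{s'}\nu)\le W_2(\mu,\nu)$. This gives the last point.
\end{proof}

\subsection{Continuous and discrete problems}

The potential $V$ is continuous on $[0,T]\times\Omega$, and $\int f(\rho_t)$ in \eqref{action} means $F(\rho_t)$.

\begin{defi}
A curve $\bar\rho\in C([0,T];\Prob(\Omega))$ is \emph{optimal} if $\A(\bar\rho)$ is finite and minimal among curves with the same endpoints. It is \emph{locally bounded} if $\|\bar\rho_t\|_\infty$ is bounded on compact subsets of $(0,T)$.
\end{defi}

\noindent A minimizer of $\A(\rho)+\Psi(\rho_T)$ with $\rho_0$ given and finite cost is optimal, whatever $\Psi$ is. Optimal curves need not be unique, and our results apply to all of them.

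\begin{asmp}[potential with Laplacian bounded above]\label{asmpA}
There is $A\ge0$ such that $\Delta V_t\le A$ for all $t$.
\end{asmp}

\begin{asmp}[Dini potential]\label{asmpB}
There is a nonzero, concave, nondecreasing $\omega:[0,\infty)\to[0,\infty)$ with $\int_0^1\omega(r)\frac{\mathrm dr}r<\infty$ such that $|V_t(x)-V_t(y)|\le\omega(|x-y|)$ for all $t,x,y$.
\end{asmp}

\begin{asmp}[final penalization]\label{asmpT}
The curve $\bar\rho$ minimizes $\A(\rho)+F_T(\rho_T)+\int W\ddr\rho_T$, with finite cost, among curves with the same initial point. Here $F_T$ is defined like $F$ from a continuous convex function $f_T$, and $\Delta W\le B$ for some $B\ge0$.
\end{asmp}

\begin{theo}[sharp criterion]\label{thmA}
Let Assumption \ref{asmpA} hold and let $\bar\rho$ be optimal. For $0<t<T$ set $\delta_t:=\min(t,T-t,A^{-1/2})$. Then, for every $K\ge2$,
\begin{equation}\label{quant}
\int_2^K\big(g(K)-g(s)\big)^{d/2}\ddr s>C\delta_t^{-d}\quad\Longrightarrow\quad\|\bar\rho_t\|_\infty\le CK .
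\end{equation}
In particular, $\bar\rho$ is locally bounded if \eqref{crit} holds. Conversely, if \eqref{crit} fails, there is a smooth time-independent $V$ satisfying Assumption \ref{asmpA} and, for every $T$, an optimal curve which has an atom at all times.
\end{theo}

\begin{crl}\label{rates}
Under Assumption \ref{asmpA} and \eqref{power}, with $C_f$ depending on $f$ and $\Omega$, optimal curves satisfy
\[
\|\bar\rho_t\|_\infty\le
\begin{cases}
C_f\big(1+\delta_t^{-2d/(2+d(\alpha+1))}\big)&\text{if }\alpha>-1-2/d,\\[2pt]
C_f\exp\big(C_f\,\delta_t^{-d}\big)&\text{if }\alpha=-1-2/d .
\end{cases}
\]
\end{crl}

\noindent The dependence on $\delta_t$ cannot be improved, by Proposition \ref{static}.

\begin{theo}[rough potentials]\label{thmB}
Let Assumption \ref{asmpB} hold and let $\bar\rho$ be optimal. Let $\Lambda(k)$ be the largest number such that $f''\ge\Lambda(k)/k$ on $(k,2k)$ in the sense of distributions, and set $D(k):=\int_0^{k^{-1/d}}\omega(r)\frac{\mathrm dr}{r}$. If $\delta>0$, $k\ge C$ and
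\begin{equation}\label{onerange}
\Lambda(k)\ge C\big(D(k)+k^{-2/d}\delta^{-2}\big),
\end{equation}
then $\|\bar\rho_t\|_\infty\le2k$ for $\delta\le t\le T-\delta$. In particular, $\bar\rho$ is locally bounded if
\begin{equation}\label{critB}
\limsup_{k\to\infty}\Lambda(k)/D(k)=+\infty .
\end{equation}
\end{theo}

\noindent Under \eqref{power}, condition \eqref{critB} holds for all Dini potentials if $\alpha\ge-1$. For $\omega(r)=Lr^\gamma$ with $0<\gamma\le1$, it holds if $\alpha>-1-\gamma/d$. If $\alpha=-1-\gamma/d$, then \eqref{onerange} still holds for large $k$ when $L$ is small. If $\alpha<-1-\gamma/d$, boundedness can fail, by Proposition \ref{static}.

\begin{theo}[weak congestion]\label{thmC}
Let Assumption \ref{asmpA} and \eqref{power} hold with $\alpha<-1-2/d$, and set $m_*:=d|\alpha+1|/2$. An optimal curve is locally bounded as soon as $\liminf_{k\to\infty}k^{m_*-1}M(\bar\rho_0,k)=0$. This holds in particular if $\bar\rho_0\in L^{m_*}(\Omega)$.
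\end{theo}

\noindent The conclusion can fail when $k^{m_*-1}M(\bar\rho_0,k)$ is only bounded, again by Proposition \ref{static}.

\begin{theo}[regularity up to the final time]\label{thmD}
Let Assumption \ref{asmpT} hold. Suppose in addition either Assumption \ref{asmpA} and \eqref{crit}, or Assumption \ref{asmpB} and \eqref{critB}, or the hypotheses of Theorem \ref{thmC}. Then $\|\bar\rho_t\|_\infty$ is bounded on $[T_1,T]$ for every $T_1>0$.
\end{theo}

We now fix an optimal curve $\bar\rho$ and a number $\varepsilon>0$. We use the discretization of \cite{LS}, with one more term whose role is to select $\bar\rho$ in the limit. Let $\tau:=T/N$ and $t_j:=j\tau$. Set
\[
f_N(s):=\int f(s+\sigma)\,\xi_N(\sigma)\ddr\sigma+\lambda_Ns\log s,\qquad g_N:=f_N',
\]
where $\xi_N$ is a smooth probability density supported in $(0,\lambda_N)$. We let $\lambda_N\to0$ so fast that $f_N\ge f-1/N$ on $[0,\infty)$ and $f_N\le f+1/N$ on $[0,C(1+N^{d/2})]$, with $C$ as in \eqref{heat}. The first requirement can be met because $f(s+\sigma)-f(s)\ge f(\sigma)-f(0)$. On $(0,\infty)$ the function $g_N$ is smooth, $g_N'>0$, and $g_N\to g$ pointwise.

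With $\K(\rho):=\sum_{j=0}^{N-1}W_2^2(\rho_j,\rho_{j+1})/(2\tau)$, let $(\rho_j)_{0\le j\le N}$ minimize
\[
\A_N(\rho):=\K(\rho)+\sum_{j=1}^{N-1}\tau\left(\int f_N(\rho_j)+\int e^{\Delta/N}V_{t_j}\ddr\rho_j+\frac{\varepsilon}{2d}W_2^2(\rho_j,\bar\rho_{t_j})\right)
\]
under the constraints $\rho_0=e^{\Delta/N}\bar\rho_0$ and $\rho_N=e^{\Delta/N}\bar\rho_T$. A minimizer exists by compactness. For Theorem \ref{thmD} we use the \emph{free variant}: $\rho_N$ is not prescribed, and we add $\int f_{T,N}(\rho_N)+\int W\ddr\rho_N$ to $\A_N$, where $f_{T,N}$ is built from $f_T$ in the same way.

\begin{prop}\label{optim}
Each $\rho_j$ is Lipschitz and bounded away from $0$. Let $\varphi_j^\pm$ and $\psi_j$ be the potentials from $\rho_j$ to $\rho_{j\pm1}$ and to $\bar\rho_{t_j}$, and set $V_j:=e^{\Delta/N}V_{t_j}+\frac\varepsilon d\psi_j$. Then
\begin{equation}\label{EL}
\varphi_j^++\varphi_j^-+\tau^2\big(g_N(\rho_j)+V_j\big)\quad\text{is constant, for }0<j<N .
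\end{equation}
In the free variant, $\varphi_N^-+\tau(f_{T,N}'(\rho_N)+W)$ is constant as well.

Under Assumption \ref{asmpA}, $\Delta V_j\le A+\varepsilon$. Under Assumption \ref{asmpB}, $V_j$ is $(r,\bar\omega(r))$-regular for all $r>0$, where $\bar\omega(r):=(2d+1)\omega(r)+\varepsilon r^2$.
\end{prop}

\begin{proof}
The first paragraph is \cite[Lemma 3.1 and Proposition 3.2]{LS}, whose proofs do not depend on the number of Wasserstein terms. The entropy forces $\rho_j>0$ a.e., the first variation gives \eqref{EL}, and the regularity follows because $g_N$ is a diffeomorphism from $(0,\infty)$ onto $\R$.

The heat semigroup is self-adjoint and positive, so it preserves the inequality $\Delta V\le A$ and $(r,\eta)$-regularity. By Lemma \ref{ibp}, it only remains to show that $V_t$ is $(r,(2d+1)\omega(r))$-regular under Assumption \ref{asmpB}. Let $V''$ solve $V''-r^2\Delta V''=V_t$ with Neumann conditions. Fix $x$ and set $b(y):=\omega(r)(2d+1+|y-x|^2/r^2)$. Then $\nabla b\cdot\mathbf n\ge0$, and by concavity of $\omega$,
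\[
b-r^2\Delta b=\omega(r)\big(1+|y-x|^2/r^2\big)\ge|V_t(y)-V_t(x)| .
\]
The maximum principle gives $|V''(x)-V_t(x)|\le b(x)=(2d+1)\omega(r)$. This bounds both $V':=V_t-V''$ and $r^2\Delta V''=-V'$.
\end{proof}

We will use the volume, the mass and the excess mass of the superlevel sets:
\[
v_j(\kappa):=|\{\rho_j>\kappa\}|,\qquad m_j(\kappa):=\int_{\{\rho_j>\kappa\}}\rho_j,\qquad M_j(\kappa):=M(\rho_j,\kappa)\le m_j(\kappa).
\]
Given an index $j_0$ and $\delta\ge2\tau$, we consider the two windows
\[
\Win:=\{j:|t_j-t_{j_0}|\le\delta\},\qquad\I:=\{j:|t_j-t_{j_0}|\le\delta/4\}.
\]
They satisfy $\tau\,\#\Win\le3\delta$ and $\tau\,\#\I\ge\delta/4$.

\section{Flow interchange estimates}\label{sec3}

\subsection{Finite-time flow interchange}

Given a level $k$ and times $s_j\ge0$, set $\tilde\rho_j:=\St^k_{s_j}\rho_j$. The mass which leaves the set $\{\rho_j>\kappa\}$ is
\[
\Gamma_j(\kappa):=\int_{\{\rho_j>\kappa\}}(\rho_j-\tilde\rho_j).
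\]
By the first point of Proposition \ref{stefan},
\begin{equation}\label{Gamma}
\Gamma_j(\kappa)\ge M_j(\kappa)-M(\tilde\rho_j,\kappa)\ge0,\qquad\Gamma_j(\kappa)\ge m_j(\kappa)-\|\tilde\rho_j\|_\infty v_j(\kappa).
\end{equation}

\begin{theo}\label{finite}
Let $k\ge1$, $r>0$, $\delta\ge2\tau$ and $[t_{j_0}-\delta,t_{j_0}+\delta]\subset[0,T]$. Assume that every $V_j$ is $(r,\eta)$-regular, and set $L:=\log\big(e+\max_\Win M_j(k)/(kr^d)\big)$. There are times $s_j$, with $s_j\ge r^2/8$ for $j\in\I$, such that
\begin{equation}\label{FI}
\frac{r^2}\delta\,\U_k(\St^k_{r^2}\rho_{j_0})+\sum_{j\in\I}\tau\int_0^\infty\Gamma_j(\kappa)g_N'(\kappa)\ddr\kappa\le C\left(\frac{Lr^2}{\delta^2}+\eta\right)\sum_{j\in\Win}\tau M_j(k).
\end{equation}
\end{theo}

\begin{proof}
Let $n:=\lfloor\delta/\tau\rfloor$, so that $n\ge2$ and $\delta/2\le n\tau\le\delta$. Take $s_j:=r^2(1-|j-j_0|/n)_+^3$. Up to constants, $(\varphi_j^+,\varphi_{j+1}^-)$ is an optimal dual pair for $(\rho_j,\rho_{j+1})$. Hence Kantorovich duality and \eqref{EL} give
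\begin{equation}\label{lin}
\sum_j\tau\int\big(g_N(\rho_j)+V_j\big)(\rho_j-\tilde\rho_j)\le\K(\tilde\rho)-\K(\rho).
\end{equation}
By Fubini's theorem, $\int g_N(\rho_j)(\rho_j-\tilde\rho_j)=\int_0^\infty\Gamma_jg_N'\ge0$. By Proposition \ref{stefan}, $\int V_j(\rho_j-\tilde\rho_j)\ge-3\eta M_j(k)$. It remains to bound the right-hand side of \eqref{lin}.

Consider one half of the window, and label its indices by $i=n-|j-j_0|\in\{0,\dots,n\}$. Thus $s_i=r^2i^3/n^3$. Write $E_i:=\U_k(\tilde\rho_i)$. We use the third point of Proposition \ref{stefan} for the pair $(0,1)$, and the fourth point for the other pairs. The contribution of this half to $\tau(\K(\tilde\rho)-\K(\rho))$ is then at most
\[
\frac{dr^2}{n^3}M_1(k)-\sum_{i=1}^{n-1}(s_{i+1}-s_i)(E_{i+1}-E_i)\le\frac{dr^2}{n^3}M_1(k)+\frac{7r^2}{n^2}\sum_{i=1}^{n-1}\frac inE_i-\frac{r^2}nE_n .
\]
Here we summed by parts and used $s_2-s_1=7r^2/n^3$, $s_{i+1}-2s_i+s_{i-1}=6ir^2/n^3$ and $s_n-s_{n-1}\ge r^2/n$. Next, $U_k(u)\le(u-k)_+\log(u/k)$. Together with Proposition \ref{stefan}, \eqref{heat} and $M_i(k)\le1\le k$, this gives
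\[
E_i\le M_i(k)\log\Big(1+C(1+s_i^{-d/2})\frac{M_i(k)}k\Big)\le CM_i(k)\Big(L+\log\frac ni\Big).
\]
Therefore $\frac inE_i\le CL\,M_i(k)$. Adding the two halves,
\[
\K(\tilde\rho)-\K(\rho)\le\frac{CLr^2}{\delta^2}\sum_{j\in\Win}\tau M_j(k)-\frac{2r^2}\delta\,\U_k(\St^k_{r^2}\rho_{j_0}).\qedhere
\]
\end{proof}

\subsection{Flow interchange on level sets}\label{sec32}

In this subsection we assume that $\Delta V_j\le a^2$ for all $j$, with $a>0$. For $0\le m\le1$ define
\[
G_j(m):=\min\left\{\int\theta\rho_j^{1-1/d}\ :\ 0\le\theta\le1,\ \int\theta\rho_j=m\right\}.
\]
The minimum selects the densest part of $\rho_j$. It is attained by a function $\theta$ equal to $1$ on some set $\{\rho_j>\kappa\}$, constant on $\{\rho_j=\kappa\}$, and zero elsewhere. The function $G_j$ is continuous, it is positive for $m>0$, and
\begin{equation}\label{Gup}
G_j(m_j(\kappa))\le\kappa^{-1/d}m_j(\kappa).
\end{equation}
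For $0<j<N$ set
\[
\Lop_j(m):=a^2G_j(m)-\frac{G_{j+1}(m)+G_{j-1}(m)-2G_j(m)}{\tau^2}.
\]

\begin{prop}\label{levels}
One has $\Lop_j\ge0$. Moreover, for a.e.\ $\kappa\in(2,\max\rho_j)$,
\begin{equation}\label{talenti}
\Lop_j(m_j(\kappa))\,|m_j'(\kappa)|\ge c\,\kappa^{2-1/d}\,v_j(\kappa)^{2-2/d}\,g_N'(\kappa).
\end{equation}
\end{prop}

\begin{proof}
Write $\rho=\rho_j$. Let $\Theta:\R\to[0,1]$ be Lipschitz and nondecreasing, and set $m:=\int\Theta(\rho)\rho$ and $w:=\Theta(\rho)\rho^{1-1/d}$. The map $X^\pm:=\mathrm{Id}-\nabla\varphi_j^\pm$ sends $\Theta(\rho)\rho$ to a part of $\rho_{j\pm1}$ of mass $m$. By \eqref{jac} and Lemma \ref{ibp},
\begin{equation}\label{onestep}
G_{j\pm1}(m)\le\int\rho_{j\pm1}(X^\pm)^{-1/d}\,\Theta(\rho)\rho\le\int w+\frac1d\int\nabla w\cdot\nabla\varphi_j^\pm .
\end{equation}
Add the two inequalities and use \eqref{EL}. We drop the term $\Theta(\rho)\nabla\rho^{1-1/d}\cdot\nabla g_N(\rho)$, which is nonnegative, and obtain
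\[
\frac{G_{j+1}(m)+G_{j-1}(m)-2\int w}{\tau^2}\le a^2\int w-\frac1d\int\rho^{1-1/d}\,\nabla\Theta(\rho)\cdot\nabla g_N(\rho).
\]
The last integral is nonnegative. Letting $\Theta(\rho)$ converge pointwise to an optimal $\theta$, we get $\Lop_j\ge0$.

Now let $\kappa\in(2,\max\rho)$ be a point of differentiability of $v_j$, so that $m_j'(\kappa)=\kappa v_j'(\kappa)$. Take $\Theta(u)=\min(1,(u-\kappa)_+/h)$ and set $E_h:=\{\kappa<\rho<\kappa+h\}$. As $h\to0$ we find
\[
\Lop_j(m_j(\kappa))\ge\frac1d\,\kappa^{1-1/d}g_N'(\kappa)\limsup_{h\to0}\frac1h\int_{E_h}|\nabla\rho|^2 .
\]
Since $v_j(\kappa)\le1/2$, the Cauchy--Schwarz inequality, the coarea formula and the relative isoperimetric inequality in $\Omega$ give
\[
\frac{|E_h|}h\cdot\frac1h\int_{E_h}|\nabla\rho|^2\ge\left(\frac1h\int_{E_h}|\nabla\rho|\right)^2\ge c\,v_j(\kappa+h)^{2-2/d}
\]
for small $h$. As $|E_h|\le v_j(\kappa)-v_j(\kappa+h)$, inequality \eqref{talenti} follows.
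\end{proof}

\begin{crl}\label{harnack}
\begin{enumerate}
\item If $G_i\ge\beta G_j$ on $[0,1]$ with $\beta>0$, then $M_i(\beta^{-d}\kappa)\le d\,M_j(\kappa)$ for all $\kappa>0$.
\item For $i<j$ one has $G_i\ge\dfrac{\sinh(at_i)}{\sinh(at_j)}G_j$ and $G_j\ge\dfrac{\sinh(a(T-t_j))}{\sinh(a(T-t_i))}G_i$.
\item If $\chi_0=\chi_N=0$ and $m>0$, then $\displaystyle\sum_j\tau\chi_j^2\frac{\Lop_j(m)}{G_j(m)}\le\sum_j\Big(\tau a^2\chi_j^2+\frac{(\chi_{j+1}-\chi_j)^2}\tau\Big)$.
\end{enumerate}
\end{crl}

\begin{proof}
Set $\Phi_j(\ell):=\int(\ell-\rho_j^{-1/d})_+\rho_j=\max_m(\ell m-G_j(m))$. The hypothesis of the first point gives $\Phi_i(\beta\ell)\le\beta\Phi_j(\ell)$. Since $(1-x^d)/d\le1-x\le1-x^d$ on $[0,1]$, we have $M_j(\ell^{-d})/d\le\Phi_j(\ell)/\ell\le M_j(\ell^{-d})$. The first point follows.

From $\Lop_j\ge0$ we get $G_{j+1}+G_{j-1}\le2\cosh(a\tau)G_j$. The sequences $\sinh(at_j)$ and $\sinh(a(T-t_j))$ satisfy this relation with equality. As $G_0,G_N\ge0$, the second point is the discrete maximum principle.

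For the third point, group the terms by pairs of consecutive indices. With $x=G_{j+1}/G_j$, use $\chi_j^2(1-x)+\chi_{j+1}^2(1-1/x)\le(\chi_{j+1}-\chi_j)^2$.
\end{proof}

\subsection{Boundary flow interchange}

Here we consider the free variant. We extend it to $[0,2T]$ by setting $\rho_{N+j}:=\rho_{N-j}$ and $V_{N+j}:=V_{N-j}$. We also set $Z^k(s):=\int_0^sM(\St^k_\sigma\rho_N,k)\ddr\sigma$.

\begin{prop}\label{boundary}
\begin{enumerate}
\item If $\Delta V_j\le a^2$ with $a>0$ and $a\ge B$, then $M_j(e^{dat_j}\kappa)\le d\,M_0(\kappa)$ for $0\le j\le N$ and $\kappa>0$.
\item Theorem \ref{finite} holds on $[0,2T]$, provided the index $N$ is removed from the sum on the left of \eqref{FI} and $2B\,Z^k(r^2)$ is added on the right.
\item For all $k,k',s,\sigma>0$ one has $Z^{k'}(s)\le Z^k(\sigma)+s\,M(\St^k_\sigma\rho_N,k')$.
\end{enumerate}
\end{prop}

\begin{proof}
Inequality \eqref{onestep} for $\varphi_N^-$ gives $G_{N-1}\le(1+B\tau)G_N\le e^{a\tau}G_N$. Since $G_{j-1}\le2\cosh(a\tau)G_j-G_{j+1}$, a backward induction yields $G_{j-1}\le e^{a\tau}G_j$ for $1\le j\le N$. Corollary \ref{harnack} then gives the first point.

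For the extended curve we have $\varphi_N^+=\varphi_N^-$. The term $j=N$ on the left of \eqref{lin} therefore becomes $2\int(f_{T,N}'(\rho_N)+W)(\rho_N-\tilde\rho_N)$. By \eqref{Gamma} and Proposition \ref{stefan}, it is at least $-2BZ^k(r^2)$. Nothing else changes, which proves the second point.

For the third point, write $\mu:=\rho_N$, $\nu:=\St^k_\sigma\mu$ and $u_s:=\St^{k'}_s\mu$. Define
\[
z(s):=\int_0^s(u_y-k')_+\ddr y,\qquad\bar z(s):=\int_0^\sigma(\St^k_y\mu-k)_+\ddr y+\int_0^se^{y\Delta}(\nu-k')_+\ddr y .
\]
In the weak sense with Neumann conditions,
\[
\partial_sz-\Delta z=\mu-\min(u_s,k'),\qquad\partial_s\bar z-\Delta\bar z=\mu-\nu+(\nu-k')_+\ge\mu-k' .
\]
By Proposition \ref{stefan}, $\min(u_s,k')$ is nondecreasing in $s$, so it equals $k'$ where $z(s)>0$. Since $\bar z\ge0$, testing the difference of the two relations with $(z-\bar z)_+$ gives $z\le\bar z$. It remains to integrate over $\Omega$.
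\end{proof}

\section{Dyadic estimates and De Giorgi iterations}\label{sec4}

\subsection{The case of a potential with Laplacian bounded above}

The next proposition is the rigorous form of \eqref{dyadic-formal}. We set $H:=9^d$.

\begin{prop}\label{key}
Assume $\Delta V_j\le\delta^{-2}$ for all $j$, where $\delta\ge2\tau$ and $[t_{j_0}-2\delta,t_{j_0}+2\delta]\subset[0,T]$. If $k\ge2$ and $\|\rho_{j_0}\|_\infty>2Hk$, then
\[
g_N(2k)-g_N(k)\le C\delta^{-2}\,\Sigma(k)^{2/d},\qquad\text{where }\ \Sigma(k):=\frac1{\#\I}\sum_{j\in\I}v_j(k).
\]
\end{prop}

\begin{proof}
We use Section \ref{sec32} with $a=1/\delta$. For $x\ge1$ one has $\sinh x/\sinh(x+2)\ge\sinh1/\sinh3>1/9$. Hence Corollary \ref{harnack} gives $M_i(H\kappa)\le d\,M_j(\kappa)$ for all $i,j\in\Win$. Set $\bar M:=\max_{i\in\Win}M_i(2Hk)$, which is positive by hypothesis. Then
\begin{equation}\label{core}
m_j(\kappa)\ge M_j(2k)\ge\bar M/d>0\qquad\text{for }j\in\Win,\ \kappa\le2k .
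\end{equation}
In particular $\max\rho_j>2k$ on $\Win$, and $\Sigma:=\Sigma(k)>0$. Let $\I':=\{j\in\I:v_j(k)\le2\Sigma\}$. By Markov's inequality, $\tau\,\#\I'\ge\delta/8$.

Let $P$ be a large constant, fixed below. For $j\in\I'$, let
\[
\mathcal H_j:=\{\kappa\in[k,2k]:m_j(\kappa)>Pk\,v_j(\kappa)\}
\]
be the set of heavy levels. The other levels of $[k,2k]$ are light.

\medskip\noindent\emph{Heavy levels.} For a small constant $\epsilon$, fixed below, we apply Theorem \ref{finite} with level and radius
\[
k':=2Hk+\epsilon\bar M/\Sigma,\qquad r:=(\Sigma/\epsilon)^{1/d},
\]
and with $\eta=r^2/\delta^2$. On $\Win$ we have $M_j(k')\le\bar M\le k'\min(1,r^d)$. Thus $L\le2$. Moreover, by Proposition \ref{stefan} and \eqref{heat}, $\|\tilde\rho_j\|_\infty\le C_1k'$ for $j\in\I$, where $C_1$ depends neither on $P$ nor on $\epsilon$. Choose $P:=8HC_1$ and $\epsilon:=1/(8dC_1)$. For $j\in\I'$ and $\kappa\in\mathcal H_j$, using \eqref{core},
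\[
\|\tilde\rho_j\|_\infty v_j(\kappa)\le\frac{2HC_1}Pm_j(\kappa)+2C_1\epsilon\bar M\le\frac12m_j(\kappa).
\]
By \eqref{Gamma} it follows that $\Gamma_j(\kappa)\ge\bar M/(2d)$. The right-hand side of \eqref{FI} is at most $Cr^2\bar M/\delta$. Dividing by $\bar M$, we obtain
\begin{equation}\label{heavy}
\sum_{j\in\I'}\tau\int_{\mathcal H_j}g_N'\le C\,\Sigma^{2/d}/\delta .
\end{equation}

\noindent\emph{Light levels.} Let $j\in\I'$ and let $\kappa$ be light. Then $m:=m_j(\kappa)$ satisfies $v_j(\kappa)\ge m/(Pk)$ and $m\le\bar m:=\min(1,2Pk\Sigma)$. For a.e.\ such $\kappa$, inequalities \eqref{talenti} and \eqref{Gup} give
\[
g_N'(\kappa)\le Ck^{-2/d}\,\frac{\Lop_j(m)}{G_j(m)}\,m^{2/d-1}\,|m_j'(\kappa)| .
\]
Since $m_j$ is monotone, $\int\phi(m_j(\kappa))|m_j'(\kappa)|\ddr\kappa\le\int\phi(m)\ddr m$ for every Borel $\phi\ge0$. We then use the third point of Corollary \ref{harnack} with $\chi_j=(1-|t_j-t_{j_0}|/\delta)_+$, which is at least $3/4$ on $\I$. This yields
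\begin{equation}\label{light}
\sum_{j\in\I'}\tau\int_{[k,2k]\setminus\mathcal H_j}g_N'\le Ck^{-2/d}\int_0^{\bar m}\sum_{j\in\I}\tau\frac{\Lop_j(m)}{G_j(m)}\,m^{2/d-1}\ddr m\le\frac C\delta\Big(\frac{\bar m}k\Big)^{2/d}\le C\,\frac{\Sigma^{2/d}}\delta .
\end{equation}
The sum of the left-hand sides of \eqref{heavy} and \eqref{light} is at least $\frac\delta8(g_N(2k)-g_N(k))$.
\end{proof}

\begin{crl}\label{summed}
In the setting of Proposition \ref{key}, if $K\ge2$ and $\|\rho_{j_0}\|_\infty>2HK$, then
\[
\int_2^K\big(g_N(K)-g_N(s)\big)^{d/2}\ddr s\le C\delta^{-d}.
\]
\end{crl}

\begin{proof}
All sums run over integers $i,n\ge1$ with $2^i,2^n\le K$. Set $q_i:=g_N(2^{i+1})-g_N(2^i)$ and $x_n:=\sum_{i\ge n}2^{(i-n)/2}q_i^{d/2}$. Then $q_i\le2^{-(i-n)/d}x_n^{2/d}$ for $i\ge n$, hence $(\sum_{i\ge n}q_i)^{d/2}\le Cx_n$. The integral is therefore at most
\[
C\sum_n2^nx_n\le C\sum_i2^iq_i^{d/2}\le C\delta^{-d}\sum_i2^i\,\Sigma(2^i).
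\]
Finally, $\sum_i2^iv_j(2^i)\le2\int\rho_j=2$ for every $j$.
\end{proof}

\subsection{The case of a rough potential}\label{sec42}

\begin{prop}\label{degiorgi}
Let Assumption \ref{asmpB} hold, let $\delta\le t_*\le T-\delta$ and take $\varepsilon=\delta^{-2}$. If $k\ge C$ satisfies \eqref{onerange}, then there is $\delta_0>0$ such that
\[
\sum_{|t_j-t_*|\le\delta_0/2}\tau M_j(2k)\longrightarrow0\qquad\text{as }N\to\infty .
\]
\end{prop}

\begin{proof}
Let $R\ge1$ be a constant, fixed in Step 1, and assume $k\ge R^d$. Define
\[
r_n:=4^{-n}Rk^{-1/d}\le1,\qquad\varpi:=\sum_{n\ge0}\bar\omega(r_n),\qquad\delta_0:=\frac{r_0}{\sqrt\varpi},\qquad e_n:=2^{-n}+\frac{\bar\omega(r_n)}\varpi .
\]
Since $\varpi\ge r_0^2/\delta^2$, we have $\delta_0\le\delta$. The sequence $e_n$ decreases and has sum $3$. The levels are
\[
h_n:=ke_n/9,\qquad k_0:=k,\qquad k_{n+1}:=k_n+3h_n,
\]
so that $k_n$ increases strictly to $2k$. Let $I_n:=\{t:|t-t_*|\le\delta_0(1+2^{-n})/2\}$ and $\ell_n:=2^{-n-3}\delta_0$. Thus $I_n$ is the $2\ell_n$-neighbourhood of $I_{n+1}$. Set
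\[
Y_n:=\limsup_{N\to\infty}\frac1{\delta_0}\sum_{t_j\in I_n}\tau M_j(k_n).
\]
It suffices to prove that $Y_n\le4b^{-n}$, where $b:=16\cdot4^d$. This holds for $n=0$, and we assume it for some $n$.

We will apply Theorem \ref{finite} at level $k_n$, with $\ell_i$ in place of $\delta$ and with $r\in\{r_i,r_{i+1}\}$, for some fixed $i\ge n$ and for $N$ large. In this situation $L\le C(i+1)$ and $r_i^2/\ell_i^2=64\cdot4^{-i}\varpi$. Hence, if the window lies in $I_n$, the right-hand side of \eqref{FI} is at most
\begin{equation}\label{rhs}
C\varpi e_n\sum_{j\in\Win}\tau M_j(k_n)\le C\varpi e_n\delta_0Y_n+o(1).
\end{equation}
Here and below, $C$ does not depend on $R$, and $o(1)\to0$ as $N\to\infty$, uniformly in the centre of the window.

\medskip\noindent\emph{Step 1: the flow gives a bound at every time.} Let $t_j$ be within distance $\ell_n$ of $I_{n+1}$. Centre the window at $j$, take $r=r_{i+1}$, and keep the first term of \eqref{FI}. Since $\ell_i\delta_0\varpi/r_{i+1}^2=2\cdot8^i$, we get $\U_{k_n}(\St^{k_n}_{r_{i+1}^2}\rho_j)\le C8^ie_nY_n+o(1)$. Moreover,
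\[
U_{k_n}(u)\ge(u-k_n-h_n)_+\log(1+h_n/k_n)\ge c\,e_n(u-k_n-h_n)_+ .
\]
Therefore
\begin{equation}\label{coarse}
M\big(\St^{k_n}_{r_{i+1}^2}\rho_j,\,k_n+h_n\big)\le C8^iY_n+o(1)\qquad(i\ge n).
\end{equation}
Take $i=n$ and restart the flow at time $r_{n+1}^2$. By Proposition \ref{stefan}, \eqref{heat} and the induction hypothesis, for $s\ge2r_{n+1}^2=r_n^2/8$ and $N$ large,
\[
\St^{k_n}_s\rho_j\le k_n+h_n+Cr_{n+1}^{-d}\,8^nb^{-n}\le k_n+h_n+CR^{-d}k\,2^{-n}.
\]
As $h_n\ge k2^{-n}/9$, we can fix $R$, depending only on $\Omega$, so that the right-hand side is at most $k_n+2h_n$.

\medskip\noindent\emph{Step 2: decay of the excess mass.} Now centre the window at a grid point of $I_{n+1}$, and take $i=n$ and $r=r_n$. By Step 1, $\tilde\rho_j\le k_n+2h_n$ for $j\in\I$. By \eqref{Gamma}, $\Gamma_j\ge M_j(k_{n+1})$ on the interval $[k_n+2h_n,k_{n+1}]$. On this interval $g_N'\ge\Lambda(k)/k$ for $N$ large. The second term of \eqref{FI} thus gives
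\[
\frac{\Lambda(k)e_n}9\sum_{j\in\I}\tau M_j(k_{n+1})\le C\varpi e_n\sum_{j\in\Win}\tau M_j(k_n).
\]
Choose as centres a maximal family of grid points of $I_{n+1}$ at mutual distances larger than $\ell_n/4$. The windows $\I$ cover all grid points of $I_{n+1}$, and the windows $\Win$ have bounded overlap. Summing, we get
\[
Y_{n+1}\le C\frac{\varpi}{\Lambda(k)}Y_n .
\]
By concavity of $\omega$, one has $\varpi\le CR^2(D(k)+k^{-2/d}\delta^{-2})$. If the constant in \eqref{onerange} is large enough, then $Y_{n+1}\le Y_n/b$. This closes the induction.
\end{proof}

\subsection{Estimates up to the final time}

\begin{prop}\label{degiorgiT}
In the free variant, extended to $[0,2T]$, Proposition \ref{degiorgi} also holds for $t_*=T$, provided $\delta\le T$ and $B\delta\le c$.
\end{prop}

\begin{proof}
We keep the notation of Section \ref{sec42}, and set
\[
\zeta_n:=\sup_{i\ge n}\ \limsup_{N\to\infty}\ 2^i\,\frac{Z^{k_n}(r_i^2)}{r_0^2},\qquad Q_n:=Y_n+B\delta_0\zeta_n .
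\]
Since $Z^k(s)\le s$, we have $\zeta_n\le1$ and $Q_0\le4$. Assume $Q_n\le4b^{-n}$. We use the second point of Proposition \ref{boundary}. As $r_0^2=\varpi\delta_0^2$ and $2^{-n}\le e_n$, the additional term is at most $2\varpi e_n\delta_0\cdot B\delta_0\zeta_n+o(1)$. So the final bound in \eqref{rhs}, and then \eqref{coarse} and all of Step 1, hold with $Q_n$ in place of $Y_n$.

In Step 2, the additional term only appears in the boundedly many windows which contain the index $N$. Removing this index on the left costs $O(\tau)$. Hence $Y_{n+1}\le C\varpi Q_n/\Lambda(k)$.

Let $i\ge n+1$ and let $p\ge1$ be an integer. Apply the third point of Proposition \ref{boundary} with the levels $k_n,k_{n+1}$ and the times $s=r_i^2$, $\sigma=r_{i+p}^2$. By \eqref{coarse},
\[
\frac{Z^{k_{n+1}}(r_i^2)}{r_0^2}\le2^{-i-p}\zeta_n+C\,16^{-i}\,8^{i+p}Q_n+o(1).
\]
Thus $\zeta_{n+1}\le2^{-p}\zeta_n+C8^pQ_n$, and altogether
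\[
Q_{n+1}\le\Big(C\frac\varpi{\Lambda(k)}+2^{-p}+C8^pB\delta\Big)Q_n .
\]
We choose $p$, then $c$, and then the constant in \eqref{onerange}, so that the factor is at most $1/b$.
\end{proof}

\section{Limit of the discrete problems}\label{sec5}

\subsection{Convergence to the given optimal curve}

\begin{prop}\label{conv}
One has $\max_jW_2(\rho_j,\bar\rho_{t_j})\to0$ as $N\to\infty$. Under Assumption \ref{asmpT}, the same holds for the free variant.
\end{prop}

\begin{proof}
Set $\mu_0:=\bar\rho_0$, $\mu_N:=\bar\rho_T$, and $\mu_j:=\frac1\tau\int_{t_j-\tau/2}^{t_j+\tau/2}\bar\rho_t\ddr t$ for the other indices. For $1\le j\le N-2$, the joint convexity of $W_2^2$ gives
\[
W_2^2(\mu_j,\mu_{j+1})\le\int_{t_j-\tau/2}^{t_j+\tau/2}\int_t^{t+\tau}|\dot{\bar\rho}_s|^2\ddr s\ddr t .
\]
Similarly $W_2^2(\mu_0,\mu_1)\le\frac{3\tau}2\int_0^{3\tau/2}|\dot{\bar\rho}_s|^2\ddr s=o(\tau)$, and the same holds at $T$. Hence $\K(\mu)\le\frac12\int_0^T|\dot{\bar\rho}_t|^2\ddr t+o(1)$. By convexity, $\sum_{j=1}^{N-1}\tau F(\mu_j)\le\int_0^TF(\bar\rho_t)\ddr t+o(1)$.

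Replacing $\mu_j$ by the admissible competitor $\hat\mu_j:=e^{\Delta/N}\mu_j$ increases neither quantity. By the choice of $\lambda_N$, we have $\int f_N(\hat\mu_j)\le F(\hat\mu_j)+1/N$. Moreover $\max_jW_2(\hat\mu_j,\bar\rho_{t_j})\to0$, and $e^{\Delta/N}V\to V$ uniformly. Therefore $\limsup_N\A_N(\rho)\le\A(\bar\rho)$.

In particular, the geodesic interpolations of $(\rho_j)$ have bounded kinetic energy. Any subsequence has a further subsequence converging uniformly to a curve $\rho^*$ with the same endpoints as $\bar\rho$. Lower semicontinuity, Fatou's lemma and $f_N\ge f-1/N$ give
\[
\A(\rho^*)+\frac\varepsilon{2d}\int_0^TW_2^2(\rho^*_t,\bar\rho_t)\ddr t\le\A(\bar\rho).
\]
Since $\bar\rho$ is optimal, $\rho^*=\bar\rho$. In the free variant, the final cost is handled like $F+\int V$ and appears on both sides. Assumption \ref{asmpT} then gives the same conclusion.
\end{proof}

\subsection{Uniform bounds on the optimal curve}

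\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\varepsilon=\delta_t^{-2}$ and $\delta=\delta_t/3$, so that $A+\varepsilon\le\delta^{-2}$. Choose $j_0$ with $t_{j_0}\to t$. Suppose that $\|\bar\rho_t\|_\infty>2HK$. By Proposition \ref{conv} and the lower semicontinuity of $\|\cdot\|_\infty$, we have $\|\rho_{j_0}\|_\infty>2HK$ for $N$ large. Corollary \ref{summed} and Fatou's lemma give $\int_2^K(g(K)-g(s))^{d/2}\ddr s\le C\delta^{-d}$. This proves \eqref{quant}.

As $K\to\infty$, the integral in \eqref{quant} increases to the integral in \eqref{crit}. Hence \eqref{crit} implies local boundedness. The converse is the first point of Proposition \ref{static}, with $\gamma=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rates}]
For large $s\le K/2$, we have $g(K)-g(s)\ge g(2s)-g(s)\ge c_fs^{\alpha+1}$. For large $K$, the integral in \eqref{quant} is thus at least a multiple of $K^{1+d(\alpha+1)/2}$ in the first case, and of $\log K$ in the second.
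\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Propositions \ref{degiorgi} and \ref{conv} and Fatou's lemma, $M(\bar\rho_t,2k)=0$ for a.e.\ $t$ with $|t-t_*|\le\delta_0/2$. By lower semicontinuity this holds for all such $t$, in particular for $t=t_*$. For the last claim, note that $D(k)\ge\omega(1)k^{-1/d}$ for $k\ge1$. So, under \eqref{critB} and for every $\delta$, there are arbitrarily large $k$ satisfying \eqref{onerange}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Fix $0<T_1<T_2<T$. Let $\delta:=\frac13\min(T_1,T-T_2,A^{-1/2})$ and $\varepsilon:=(3\delta)^{-2}$. Set $\beta:=\sinh1/\sinh(T/\delta)$. For $t_j\le T-\delta$, Corollary \ref{harnack} gives
\[
v_j(k)\le\frac2kM_j(k/2)\le\frac{2d}kM_0(\beta^dk/2)\le\frac{2d}kM(\bar\rho_0,\beta^dk/2).
\]
Suppose that $k$ is large and that $\|\bar\rho_t\|_\infty>2Hk$ for some $t\in[T_1,T_2]$. Passing to the limit in Proposition \ref{key}, we get
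\[
c_fk^{-m_*}\le\big(g(2k)-g(k)\big)^{d/2}\le C\delta^{-d}k^{-1}M(\bar\rho_0,\beta^dk/2).
\]
By hypothesis this fails for some arbitrarily large $k$. For such a $k$ we have $\|\bar\rho_t\|_\infty\le2Hk$ on $[T_1,T_2]$. Finally, if $\bar\rho_0\in L^{m_*}$, then $k^{m_*-1}M(\bar\rho_0,k)\le\int_{\{\bar\rho_0>k\}}\bar\rho_0^{\,m_*}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
In all three cases $\bar\rho$ is locally bounded. Suppose first that Assumption \ref{asmpA} holds. The restriction of $\bar\rho$ to $[T_1,T]$ satisfies Assumption \ref{asmpT}, and we apply to it the first point of Proposition \ref{boundary}, with $\varepsilon=1$ and $a=\max(B,\sqrt{A+1})$. In the limit we get $\|\bar\rho_t\|_\infty\le e^{da(t-T_1)}\|\bar\rho_{T_1}\|_\infty$ for $T_1\le t\le T$.

Under Assumption \ref{asmpB} and \eqref{critB}, choose $\delta$ small and then $k$ satisfying \eqref{onerange}. As in the proof of Theorem \ref{thmB}, Proposition \ref{degiorgiT} gives $\|\bar\rho_t\|_\infty\le2k$ on $[T-\delta_0/2,T]$.
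\end{proof}

\appendix

\section{Sharpness of the assumptions}

If $V$ does not depend on time and $\mu$ minimizes $E(\mu):=F(\mu)+\int V\ddr\mu$, then the constant curve $\bar\rho_t=\mu$ is optimal for every $T$. We take $V(x)=\lambda|x-x_0|^\gamma$, with $x_0$ in the interior of $\Omega$. This potential satisfies Assumption \ref{asmpB} if $0<\gamma\le1$. It satisfies Assumption \ref{asmpA}, with $A=2d\lambda$, if $\gamma=2$.

\begin{prop}\label{static}
\begin{enumerate}
\item If $\int_2^\infty(g(\infty)-g(s))^{d/\gamma}\ddr s<\infty$ and $\lambda$ is large, then $E$ has a minimizer with an atom.
\item Let $\gamma=2$ and $g(s)=1-(1+s)^{\alpha+1}$ with $\alpha<-1-2/d$. For some $\lambda$, the energy $E$ has an unbounded minimizer $\mu$ with $M(\mu,k)=O(k^{1-m_*})$.
\item If $\gamma=2$ and a minimizer $\mu$ has $K:=\|\mu\|_\infty<\infty$, then $\int_{1/2}^K(g(K)-g(s))^{d/2}\ddr s\ge cA^{d/2}$.
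\end{enumerate}
\end{prop}

\noindent When $T\ge2A^{-1/2}$ we have $\delta_{T/2}=A^{-1/2}$. For $f''(s)=s^\alpha$, the third point then shows that both rates of Corollary \ref{rates} are attained as $A\to\infty$, up to the value of $C_f$.

\begin{proof}
Set $q:=g(\infty)-g$ and $u(x):=|\{s>0:q(s)>V(x)\}|$. Then $g(\infty)-V\in\partial f(u)$ a.e., and
\[
\int_\Omega u\le\int_0^\infty\min\big(1,\,|B_1|(q(s)/\lambda)^{d/\gamma}\big)\ddr s\longrightarrow0\qquad\text{as }\lambda\to\infty .
\]
If $\int u\le1$, set $\mu:=u+(1-\int u)\delta_{x_0}$. For every $\nu\in\Prob(\Omega)$, integrating the inequality $f(\nu^{ac})\ge f(u)+(g(\infty)-V)(\nu^{ac}-u)$ gives $E(\nu)\ge E(\mu)+\int V\ddr\nu^{sing}\ge E(\mu)$. This proves the first point.

In the second case, $u=(V^{-1/|\alpha+1|}-1)_+$. Its mass depends continuously on $\lambda$ and takes all positive values, so we can choose $\lambda$ with $\int u=1$. Then $\mu=u$ and $|\{u>k\}|=O(k^{-m_*})$.

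For the third point, moving a little mass from $\{\mu>s\}$ to a small neighbourhood of $x_0$ cannot decrease $E$. Hence $g(s)+V\le g(K)$ a.e.\ on $\{\mu>s\}$, and
\[
1\le\frac12+\int_{1/2}^K|\{\mu>s\}|\ddr s\le\frac12+CA^{-d/2}\int_{1/2}^K\big(g(K)-g(s)\big)^{d/2}\ddr s .\qedhere
\]
\end{proof}

The last example shows that the lower bound on $f''$ in Theorem \ref{thmB} cannot be replaced by superlinearity.

\begin{prop}
Let $d=1$ and $0<\gamma<1$. There exist a smooth convex superlinear $f$, a potential $V\in C([0,T];C^{0,\gamma}(\Omega))$ and an optimal curve which is not locally bounded.
\end{prop}

\begin{proof}
We work on $\Omega=[-\frac12,\frac12]$, with times in $[-1,1]$. Let $\rho(t,x)$ be smooth, positive, even in $x$ and of mass $1$, and let $g$ be smooth and nondecreasing. Define $v$ and $V$ by
\[
v:=-\frac1\rho\int_0^x\partial_t\rho,\qquad\partial_xV=\partial_tv+v\,\partial_xv-\partial_xg(\rho),\qquad V(t,0)=0 .
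\]
Then $v$ vanishes on $\partial\Omega$. The function $\varphi:=-\int_0^xv$ solves $-\partial_t\varphi+\frac12|\partial_x\varphi|^2=V+g(\rho)$, up to a function of $t$. Testing the continuity equation of a competitor with $\varphi$, and using convexity, shows that $\rho$ is optimal.

Call $(\rho,g)$ a \emph{stage} if, with $K:=\max\rho$, the function $g$ is constant on $[K,\infty)$ and there is $r\in(0,\frac12)$ such that $\{\rho(t,\cdot)=K\}=[-r,r]$ for all $t$ near $0$. We start from a time-independent stage with $g=0$, for which $V=0$. We describe three operations which turn a stage into a stage. Each of them leaves $g$ unchanged on $[0,K]$, and changes $\rho$ and $V$ only on an arbitrarily short time interval around $0$.

Let $\chi(t)\in[0,1]$ be a cutoff supported in such an interval and equal to $1$ near $0$. For $0<w<r$, let $\psi(x)\in[0,1]$ be smooth, even and supported in $[-r,r]$, with $\{\psi=1\}=[-r+w,r-w]$ and $|\psi'|\le2/w$. Let $\zeta\ge0$ be smooth, even and supported away from $[-r,r]$, with $\int\zeta=\int\psi$.

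\medskip\noindent\emph{(a) Raising $g(K)$ by $\eta$.} Let $\beta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Add $h\chi(t)(\psi-\zeta)$ to $\rho$, and add $\eta\beta((\cdot-K)/h)$ to $g$. Up to a function of $t$, the potential changes by $-\eta\beta(\chi\psi)$ plus a term which is $O(h)$ in $C^1(\Omega)$. For small $h$, the change has $C^{0,\gamma}$ norm at most $C\eta w^{-\gamma}$. The new radius is $r-w$.

\medskip\noindent\emph{(b) Making $V(0,\cdot)$ small.} The smooth even function $V(0,\cdot)$ vanishes on $[-r,r]$. As $\gamma<1$, it can be approximated in $C^{0,\gamma}$ by a smooth even $\Xi$ which vanishes near $[-r,r]$ and is constant near $\partial\Omega$. Take $\theta\in C_c^\infty(-1,1)$ with $\theta''(0)=1$ and $|\theta''|\le1$. Add $h^2\theta(t/h)\,\partial_x(\rho(0,\cdot)\Xi')$ to $\rho$. For small $h$, this changes neither $K$ nor $r$. The potential changes by $-\theta''(t/h)\Xi$ plus a term which is $O(h)$ in $C^1(\Omega)$. The new potential is thus arbitrarily small in $C^{0,\gamma}$ at $t=0$. On $[-h,h]$, its norm exceeds $2\|V(0,\cdot)\|_{C^{0,\gamma}}$ by an arbitrarily small amount at most.

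\medskip\noindent\emph{(c) Raising $K$ by $1$.} Add $\chi(t)(\psi(x/h)-h\zeta(x))$ to $\rho$ and keep $g$. On $[-r,r]$, the function $g(\rho)$ stays constant, $v$ and $\partial_tv$ are $O(h)$, and $\partial_xv=O(1)$. Outside $[-r,r]$, both $\rho$ and $v$ change by $O(h)$ in every $C^m$ norm. So $V$ changes by $O(h)$ in $C^1(\Omega)$.

\medskip
Suppose now that a stage has radius $r$ and satisfies $\|V(0,\cdot)\|_{C^{0,\gamma}}\le2^{-n}$. Apply (a) followed by (b) a total of $p$ times, always with $\eta=1/p$ and $w=r/(2p)$, and then apply (c). Since $\eta w^{-\gamma}\to0$ as $p\to\infty$, we can do this so that $V$ changes by at most $C2^{-n}$ in $C([-1,1];C^{0,\gamma})$, and so that finally $\|V(0,\cdot)\|_{C^{0,\gamma}}\le2^{-n-1}$. Both $K$ and $g(K)$ have increased by at least $1$.

By iteration we obtain stages $(\rho^n,g^n)$, with maxima $K_n\to\infty$ and potentials $V^n\to V$. We choose the time intervals nested and shrinking to $\{0\}$. We also take those used after stage $n$ strictly shorter than the interval on which $\rho^n$ has its plateau. The limit $g$ equals $g^n$ on $[0,K_n]$ and tends to $+\infty$, so its primitive $f$ is smooth, convex and superlinear. Each $\rho^n$ is optimal for $(f,V^n)$, and all these curves have the same endpoints. By compactness and lower semicontinuity, a subsequence converges to a curve which is optimal for $(f,V)$. For every $n$, this curve equals $K_n$ on a set of positive measure, at times which tend to $0$ with $n$.
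\end{proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e. \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}. Second edition, Birkh\"auser, 2008.

\bibitem{BFG} T. Bakaryan, R. Ferreira and D. Gomes. Uniform estimates for the planning problem with potential. arXiv:2003.02591.

\bibitem{BM} A. Baradat and L. Monsaingeon. Small noise limit and convexity for generalized incompressible flows, Schr\"odinger problems, and optimal transport. \emph{Arch. Ration. Mech. Anal.} 235, 2020.

\bibitem{BB} J.-D. Benamou and Y. Brenier. A computational fluid mechanics solution to the Monge--Kantorovich mass transfer problem. \emph{Numer. Math.} 84, 2000.

\bibitem{BP} G. Bocchi and A. Porretta. Entropy-minimizing dynamical transport on Riemannian manifolds. arXiv:2401.01953.

\bibitem{BF} H. Brezis and A. Friedman. Nonlinear parabolic equations involving measures as initial conditions. \emph{J. Math. Pures Appl.} 62, 1983.

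\bibitem{BJO} G. Buttazzo, C. Jimenez and E. Oudet. An optimization problem for mass transportation with congested dynamics. \emph{SIAM J. Control Optim.} 48, 2009.

\bibitem{CMP} P. Cardaliaguet, S. Munoz and A. Porretta. Free boundary regularity and support propagation in mean field games and optimal transport. arXiv:2308.00314.

\bibitem{DS} S. Daneri and G. Savar\'e. Eulerian calculus for the displacement convexity in the Wasserstein distance. \emph{SIAM J. Math. Anal.} 40, 2008.

\bibitem{GS} D. Gomes and T. Seneci. Displacement convexity for first-order mean-field games. \emph{Minimax Theory Appl.} 3, 2018.

\bibitem{HMC} M. Huang, R. Malham\'e and P. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. \emph{Commun. Inf. Syst.} 6, 2006.

\bibitem{KM} T. Kilpel\"ainen and J. Mal\'y. The Wiener test and potential estimates for quasilinear elliptic equations. \emph{Acta Math.} 172, 1994.

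\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.} 2, 2007.

\bibitem{LS} H. Lavenant and F. Santambrogio. Optimal density evolution with congestion: $L^\infty$ bounds via flow interchange techniques and applications to variational Mean Field Games. \emph{Comm. Partial Differential Equations} 43, 2018. arXiv:1705.05658.

\bibitem{MMS} D. Matthes, R. McCann and G. Savar\'e. A family of nonlinear fourth order equations of gradient flow type. \emph{Comm. Partial Differential Equations} 34, 2009.

\bibitem{Mc} R. McCann. A convexity principle for interacting gases. \emph{Adv. Math.} 128, 1997.

\bibitem{Mu} S. Munoz. Self-similar intermediate asymptotics for first-order mean field games. arXiv:2404.02623.

\bibitem{Po} A. Porretta. Regularizing effects of the entropy functional in optimal transport and planning problems. \emph{J. Funct. Anal.} 284, 2023. arXiv:2203.04856.

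\bibitem{OTAM} F. Santambrogio. \emph{Optimal Transport for Applied Mathematicians}. Birkh\"auser, 2015.

\bibitem{Notes} F. Santambrogio. Lecture notes on variational Mean Field Games. In \emph{Mean Field Games} (Cetraro, 2019), Springer, 2020.

\bibitem{Ta} G. Talenti. Elliptic equations and rearrangements. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 3, 1976.

\bibitem{Vi} C. Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.

\bibitem{Vis} A. Visintin. \emph{Models of Phase Transitions}. Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
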